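\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\vP}{\vec\Phi}
\newcommand{\vn}{\vec n}
\DeclareMathOperator{\diam}{diam}

\title{Energy quantization for constrained Willmore surfaces\\ from the balance of torque}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

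\begin{abstract}
Scharrer and West proved that no Willmore energy is lost along a sequence of surfaces that are critical under constraints on area, volume and total mean curvature, provided that the energies, areas, Lagrange multipliers and conformal classes stay bounded. We give a short proof of their theorem. On a neck, the energy of a cross-section is the derivative of an explicit integral over that cross-section, up to an error that can be absorbed. The only conservation law needed is the balance of torque.
\end{abstract}

\section{Introduction}

Throughout, $\Sigma$ is a closed surface, connected and oriented. A smooth immersion $\vP:\Sigma\to\R^3$ has an induced metric $g$ with area measure $\mu$, a Gauss map $\vn$, a Gaussian curvature $K$, and a mean curvature $H$, which we normalize by $\Delta_g\vP=2H\vn$. Its \emph{Willmore energy} and the \emph{Dirichlet energy} of its Gauss map are
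\[
\W(\vP)=\int_\Sigma H^2\dif\mu,\qquad \E(\vP)=\int_\Sigma|d\vn|_g^2\dif\mu .
\]
The Gauss--Bonnet theorem gives $\E=4\W-4\pi\chi(\Sigma)$. Area, algebraic volume and total mean curvature are denoted by
\[
\A(\vP)=\int_\Sigma\dif\mu,\qquad \mathcal V(\vP)=-\frac13\int_\Sigma\langle\vn,\vP\rangle\dif\mu,\qquad \mathcal M(\vP)=\int_\Sigma H\dif\mu .
\]
In Helfrich's model of lipid membranes \cite{Helfrich}, a vesicle in equilibrium is a critical point of $\W+\alpha\A+\beta\mathcal V+\gamma\mathcal M$ for some real $\alpha,\beta,\gamma$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\Delta_gH+2H(H^2-K)=2\alpha H+\beta+\gamma K .
\end{equation}
As in \cite{SW}, its solutions are called \emph{constrained Willmore immersions} with coefficients $\alpha,\beta,\gamma$. If all three coefficients vanish, they are (unconstrained) Willmore immersions.

Along a sequence of solutions, curvature may concentrate at points. Rescaling there produces \emph{bubbles}, which are joined by long annuli called \emph{necks}. Energy quantization means that the necks carry no energy in the limit. We deduce this from one estimate. Let $D\subset\C$ be a disc, and let $\vP:\overline D\to\R^3$ be a smooth constrained Willmore immersion with $g=e^{2\lambda}|dx|^2$. We call $\vP$ \emph{$\Lambda$-bounded on $D$} if
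\begin{equation}\label{bounded}
|\alpha|+|\beta|+|\gamma|+\A(\vP)+\E(\vP)\le\Lambda
\quad\text{and}\quad
\int_{B_r(x)}|\nabla\lambda|\le\Lambda r\ \text{ whenever }B_r(x)\subset D .
\end{equation}

\begin{thm}[Neck estimate]\label{thm:neck}
For every $\Lambda>0$ there are $\eta>0$ and $C<\infty$ with the following property. Let $\vP$ be $\Lambda$-bounded on $B_{2R}$, let $0<\rho<R$, and assume that
\[
\int_{B_{|x|/8}(x)}|\nabla\vn|^2\le\eta\qquad\text{whenever }\rho\le|x|\le R .
\]
Then, for every $\delta\in(0,1)$,
\[
\int_{\{\rho/\delta<|x|<\delta R\}}\big(|\nabla\vn|^2+|\nabla\vP|^2\big)\le\frac{C}{\sqrt{|\log\delta|}} .
\]
\end{thm}

For unconstrained Willmore surfaces, $\eps$-regularity is due to Kuwert and Sch\"atzle \cite{KS01} and Rivi\`ere \cite{Riviere}, and energy quantization is due to Bernard and Rivi\`ere \cite{BR}. The latter proof integrates Rivi\`ere's conservation laws to a system for auxiliary potentials, and then pairs an $L^{2,1}$ bound on the necks with smallness in $L^{2,\infty}$. Laurain and Rivi\`ere \cite{LR} identified a residue that measures the loss of energy when the conformal class degenerates. Scharrer and West \cite{SW} extended the method of \cite{BR} to \eqref{EL}. This requires a further potential, $L^p$ bounds for $e^\lambda$ on necks, and an $\eps$-regularity theorem that is linear in $\|\nabla\vn\|_{L^2}$.

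A second proof in the unconstrained case was found by Li and Yin \cite{LY}, and Li and Qi \cite{LQ} have since placed it in a general framework. One first shows that a neck is close to a multiply covered plane, and then proves three-circle inequalities by Fourier expansion and compactness. The paper \cite{LY} is the closest to ours. It observes that the conservation law for rotations is the one that excludes the critical Fourier modes of $H$, and we use that law for the same underlying purpose.

Our proof of Theorem \ref{thm:neck} is a direct computation. Green's formula, applied to $H$ and to the height of the surface over one of its tangent planes, produces $\int H^2\dif\mu$. The plane has to move as we travel along the neck. To leading order, the term created by its tilting is the torque transmitted across the neck, and this vanishes because the neck bounds a disc. The resulting identity \eqref{key}, which to our knowledge is new, controls mean curvature, Gaussian curvature and area together. It needs no potentials, Lorentz spaces, Fourier modes or asymptotics of $\lambda$, and the constraints only add errors that are absorbed with the others. Differential inequalities on necks are of course classical for harmonic maps \cite{SU,Parker}. We do not recover the finer decay estimates of \cite{LY,SW}, and the main theorem does not need them.

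\begin{thm}[Energy quantization, {\cite[Theorem 1.2]{SW}}]\label{thm:main}
Let $\vP_k:\Sigma\to\R^3$ be constrained Willmore immersions whose coefficients $\alpha_k,\beta_k,\gamma_k$ satisfy
\[
\limsup_{k\to\infty}\big[\W(\vP_k)+\A(\vP_k)+|\alpha_k|+|\beta_k|+|\gamma_k|\big]<\infty,
\]
and whose conformal classes lie in a compact subset of moduli space. Then there are a subsequence and finitely many constrained Willmore immersions $\vec\zeta_\infty$ of $\Sigma$ and $\vec\zeta^{\,i,j}$ of $\mathbb S^2$, possibly with singular points, branch points and ends, such that
\begin{equation}\label{identity}
\lim_{k\to\infty}\W(\vP_k)=\W(\vec\zeta_\infty)+\sum_{i=1}^n\sum_{j=1}^{Q^i}\W(\vec\zeta^{\,i,j}).
\end{equation}
Any of these limits that has an end is an unconstrained Willmore immersion, and an inversion turns it into a possibly singular, branched Willmore immersion without ends.
\end{thm}

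\begin{thm}[Description of the limits]\label{thm:limits}
The limits in Theorem \ref{thm:main} arise as follows. There are diffeomorphisms $f_k$ of $\Sigma$ and smoothly converging metrics $h_k$ of constant curvature and unit area for which $\vec\xi_k=\vP_k\circ f_k$ is conformal. There are points $a_1,\dots,a_n\in\Sigma$ and maps $\Xi_k$, each composed of a translation and a dilation, such that
\[
\Xi_k\circ\vec\xi_k\to\vec\zeta_\infty\quad\text{in }C^\infty_{\rm loc}(\Sigma\setminus\{a_1,\dots,a_n\}).
\]
Given converging conformal charts $\phi^i_k$ around $a_i$, there are points $x^{i,j}_k$ with $\phi_k^i(x_k^{i,j})\to a_i$, radii $\rho^{i,j}_k\to0$, maps $\Xi^{i,j}_k$ of the same kind, and finite sets $Z^{i,j}\subset\C$ such that
\[
\Xi^{i,j}_k\circ\vec\xi_k\circ\phi^i_k\big(x^{i,j}_k+\rho^{i,j}_k\,\cdot\,\big)\to\vec\zeta^{\,i,j}\quad\text{in }C^\infty_{\rm loc}(\C\setminus Z^{i,j}),
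\]
where $\mathbb S^2=\C\cup\{\infty\}$. Identity \eqref{identity} also holds for $\E$. Finally, the following are equivalent:
\begin{enumerate}[label=\rm(\roman*),nosep]
\item $\Xi_k\circ\vec\xi_k$ converges in $C^\infty(\Sigma)$ to an immersion;
\item $\E(\vec\xi_k)\to\E(\vec\zeta_\infty)$;
\item $\W(\vec\xi_k)\to\W(\vec\zeta_\infty)$, and $\vec\zeta_\infty$ has no branch point.
\end{enumerate}
\end{thm}

\begin{remark}
Theorem \ref{thm:main} has the same hypotheses and conclusion as in \cite{SW}. Theorem \ref{thm:limits} differs from \cite[Theorem 1.3]{SW} in its closing criterion. There, smooth convergence is deduced from $\W(\vec\xi_k)\to\W(\vec\zeta_\infty)$ alone, on the grounds that this excludes bubbles. However, a minimal bubble has no Willmore energy, and such bubbles do occur \cite{Marque}. We therefore do not claim that implication when $\vec\zeta_\infty$ is branched. It plays no part in Theorem \ref{thm:main}.
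\end{remark}

Section \ref{sec:notation} fixes notation and lists the results that we quote, none of which concerns sequences of solutions of \eqref{EL}. Section \ref{sec:eps} proves a qualitative $\eps$-regularity lemma, and Section \ref{sec:neck} proves Theorem \ref{thm:neck}. The bubbles are extracted in Section \ref{sec:bubbles}, and Theorems \ref{thm:main} and \ref{thm:limits} follow in Section \ref{sec:proof}. The conservation law is verified in Appendix \ref{app}.

\section{Notation and definitions}\label{sec:notation}

We write $B_r(x)$ for open balls and $B_r=B_r(0)$. Charts are positively oriented, and in a chart $\nabla$ and $\Delta$ are the flat operators. The energies of $\vP|_U$ are written $\W(\vP;U)$ and $\E(\vP;U)$. In Sections \ref{sec:eps}--\ref{sec:bubbles}, constants $C$ depend only on $\Lambda$, and constants $C_l$ only on $\Lambda$ and $l$.

\subsection{Constrained Willmore surfaces}

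Every conformal immersion with $g=e^{2\lambda}|dx|^2$ satisfies
\begin{gather}
\partial_1\vP\times\partial_2\vP=e^{2\lambda}\vn,\qquad
\partial_1\vn\times\partial_2\vn=Ke^{2\lambda}\vn,\qquad
\Delta\vP=2He^{2\lambda}\vn,\label{basic}\\
-\Delta\lambda=Ke^{2\lambda},\qquad
|\nabla\vn|^2=(4H^2-2K)e^{2\lambda}\ge(H^2+|K|)e^{2\lambda},\label{gauss}\\
\Delta\vn+|\nabla\vn|^2\vn=-2\nabla H\cdot\nabla\vP .\label{codazzi}
\end{gather}
The last identity is the Codazzi equation. Equation \eqref{EL} becomes
\begin{equation}\label{ELflat}
\Delta H=e^{2\lambda}\big(-2H(H^2-K)+2\alpha H+\beta+\gamma K\big).
\end{equation}
If $\vP$ is a solution, $\vec c\in\R^3$ and $s>0$, then $(\vP-\vec c)/s$ is a solution with coefficients $s^2\alpha$, $s^3\beta$, $s\gamma$. Condition \eqref{bounded} is preserved by restriction to smaller discs and by the changes of variable $y\mapsto x+ry$.

\subsection{Standard facts}

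\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:moduli} (See \cite[Section 4]{KL}.) If the conformal classes of $\vP_k$ lie in a compact subset of moduli space, then along a subsequence there are orientation preserving diffeomorphisms $f_k$ and metrics $h_k\to h_\infty$ in $C^\infty$, of constant curvature and unit area, such that $\vP_k\circ f_k$ is $h_k$-conformal. Around every point there is a \emph{converging chart}, that is, a sequence of $h_k$-conformal charts $\phi_k:\overline{B_1}\to\Sigma$ converging smoothly to an $h_\infty$-conformal chart.

\item\label{F:green} (See \cite[Theorem 4.13]{Aubin} and \cite[Section 4]{KL}.) On a closed Riemannian surface, the Green function satisfies $|d_xG(x,y)|\le C/\operatorname{dist}(x,y)$. Hence $\int_{B_r(x)}|du|\le Cr\|\Delta u\|_{L^1}$ on all geodesic balls. The constant is uniform along a smoothly converging sequence of metrics.

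\item\label{F:simon} (See \cite[Lemma 1.1, (1.3), (1.4)]{Simon}.) With a universal constant $C$, every immersion $\vP$ of $\Sigma$ satisfies $\sqrt{\A/\W}\le\diam\vP(\Sigma)\le C\sqrt{\A\W}$ and $\mu(\vP^{-1}(B_r(q)))\le Cr^2\W$ for all $q\in\R^3$ and $r>0$. If $q\in\vP(\Sigma)$, then $1\le C\int_{\vP^{-1}(B_1(q))}(1+H^2)\dif\mu$.

\item\label{F:moebius} The measure $(H^2-K)\dif\mu$ is invariant under inversions centered off the surface. Such inversions therefore preserve $\W$ and $\E$ of closed surfaces, and they map Willmore immersions to Willmore immersions.

\item\label{F:branch} (See \cite[Theorem 3.1 and the end of Section 3]{KL}.) A conformal immersion of $B_1\setminus\{0\}$ with finite $\A$ and $\E$ extends continuously across $0$, as a $W^{2,2}$ map. For some integer $m\ge1$, the \emph{multiplicity}, $\lambda-(m-1)\log|x|$ is continuous and $-\Delta\lambda=Ke^{2\lambda}-2\pi(m-1)\delta_0$. If $\vec f$ is a conformal immersion of a closed surface with finitely many such points, and $I$ is an inversion centered at $q$, then $\W(I\circ\vec f\,)=\W(\vec f\,)-4\pi\sum_{\vec f(x)=q}m(x)$.
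\end{enumerate}

A puncture as in \ref{F:branch} is a (possibly) \emph{singular point}, and a \emph{branch point} if $m\ge2$. An \emph{end} is a puncture at which the immersion tends to infinity and which an inversion turns into a point as in \ref{F:branch}. The limits in Theorem \ref{thm:main} are smooth solutions of \eqref{EL} away from finitely many punctures of these types.

\section{\texorpdfstring{$\eps$}{epsilon}-regularity for constrained Willmore surfaces}\label{sec:eps}

We only need an a priori estimate for smooth solutions, with no rate. It follows from the point-picking argument familiar from harmonic maps \cite{Schoen}.

\begin{lemma}\label{lem:eps}
For $\Lambda,\eps>0$ there is $\eta>0$ such that every $\vP$ that is $\Lambda$-bounded on $B_1$ with $\E(\vP)\le\eta$ satisfies, on $B_{1/4}$,
\begin{gather}
e^\lambda+|\nabla\lambda|\le C,\qquad e^{-\lambda}|\nabla^l\vP|+|\nabla^l\vn|\le C_l\quad(l\ge1),\label{reg}\\
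|\nabla\vn|+e^\lambda|\nabla H|\le\eps.\label{small}
\end{gather}
The constants in \eqref{reg} do not depend on $\eps$.
\end{lemma}

\begin{proof}
\emph{Part 1. If $|\nabla\vn|\le2$ on $B_1$, then \eqref{reg} holds on $B_{1/2}$, whatever the energy.}
Let $\bar\lambda$ be the mean of $\lambda$ over $B_1$. We have $|\Delta\lambda|\le4$ by \eqref{gauss}, and $\|\lambda-\bar\lambda\|_{L^1(B_1)}\le C$ by \eqref{bounded} and Poincar\'e's inequality. So $\lambda-\bar\lambda$ is bounded in $C^1_{\rm loc}(B_1)$. Jensen's inequality gives $\pi e^{2\bar\lambda}\le\Lambda$, and the first bound in \eqref{reg} follows.

For the second, replace $\vP$ by $e^{-\bar\lambda}(\vP-\vP(0))$, whose coefficients are still bounded. All of the following bounds are local in $B_1$. Now $\lambda$ and $\vn$ are bounded in $C^1$, and $H$ and $K$ are bounded in $L^\infty$. Equation \eqref{ELflat} bounds $H$ in $C^1$, and then $\Delta\vP=2He^{2\lambda}\vn$ bounds $\vP$ in $C^{2,1/2}$. Suppose that $\vP$ is bounded in $C^{l,1/2}$ with $l\ge2$. Then $\lambda$ and $\vn$ are bounded in $C^{l-1,1/2}$, and the right side of \eqref{ELflat} is bounded in $C^{l-2,1/2}$. Schauder estimates bound first $H$ in $C^{l,1/2}$ and then $\vP$ in $C^{l+1,1/2}$. Induction proves \eqref{reg}.

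\emph{Part 2. Small energy.}
Let $M$ be the maximum of $(1-|x|)|\nabla\vn(x)|$, attained at $x_0$, and suppose that $M\ge2$. Then $r=1/|\nabla\vn(x_0)|$ is at most $(1-|x_0|)/2$. Hence the Gauss map of $\vP(x_0+r\,\cdot)$ has gradient of length at most $2$ on $B_1$ and exactly $1$ at the origin. Part 1 bounds its second derivatives on $B_{1/2}$, so that $\E(\vP)\ge c(\Lambda)>0$.

For $\eta<c(\Lambda)$ we thus have $M<2$. Part 1, applied to $\vP(\cdot/2)$, gives \eqref{reg} on $B_{1/4}$. Interpolating between \eqref{reg} and $\|\nabla\vn\|_{L^2}^2\le\eta$, we see that $|\nabla\vn|+|\nabla^2\vn|$ is uniformly small on $B_{1/4}$ when $\eta$ is small. Since $2e^\lambda|\nabla H|\le|\Delta\vn|$ by \eqref{codazzi}, this gives \eqref{small}.
\end{proof}

\begin{cor}\label{cor:conv}
Let $U$ be a connected open subset of $\C$, or of $\Sigma$ with converging charts, and let $\eta$ be as in Lemma \ref{lem:eps}. Suppose that every point of $U$ is the center of a disc on which, for large $k$, the immersion $\vP_k$ is $\Lambda$-bounded and has $\E\le\eta$. Then there are $\vec c_k\in\R^3$ and $s_k>0$ such that, along a subsequence, $s_k\to s\in[0,\infty)$ and $(\vP_k-\vec c_k)/s_k$ converges in $C^\infty_{\rm loc}(U)$. The limit is a conformal constrained Willmore immersion with coefficients $\lim(s_k^2\alpha_k,s_k^3\beta_k,s_k\gamma_k)$.
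\end{cor}

\begin{proof}
Fix $y\in U$ and put $\vec c_k=\vP_k(y)$ and $s_k=e^{\lambda_k(y)}$. By \eqref{reg} and connectedness, $s_k$ is bounded and $\lambda_k-\log s_k$ is locally bounded. Now use \eqref{reg} and the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Energy estimate in neck regions}\label{sec:neck}

On an annulus we use the conformal coordinates $(t,\theta)$ given by $x=e^{t+i\theta}$. In these coordinates, subscripts $t$ and $\theta$ denote derivatives, and $\oint$ denotes integration in $\theta$ over $[0,2\pi]$ at fixed $t$.

\subsection{The conservation law}

Rotation invariance implies that the total torque across the boundary of a disc vanishes. This law is known: see \cite{CG,Guven} for membranes and \cite{Riviere,Bernard} for its use in the analysis of Willmore surfaces. Appendix \ref{app} contains a direct verification.

\begin{lemma}[Balance of torque]\label{lem:torque}
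Let $\vP$ be a conformal constrained Willmore immersion of a disc centered at $0$. Let $\vec a\in\R^3$ and $\vec\Psi=\vP-\vec a$. Then on every circle $\{t=\text{const}\}$ in the disc,
\begin{equation}\label{torque}
\oint\big(H_t\vec\Psi-H\vP_t\big)\times\vn
=\oint\Big(\vec\Psi\times\big[(H+\tfrac\gamma2)\vn_t+(H^2+\gamma H+\alpha)\vP_t\big]-\tfrac\beta2|\vec\Psi|^2\vP_\theta\Big).
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:neck}}

Let $\eps\in(0,1)$, to be fixed in Part 3. We apply Lemma \ref{lem:eps}, with $\eps/64$ in place of $\eps$, to the maps $y\mapsto\vP(x+|x|y/8)$ for $\rho\le|x|\le R$. This determines $\eta$. From now on $\lambda$, $\nabla$ and $\Delta$ refer to the coordinates $(t,\theta)$. For $\log\rho\le t\le\log R$, the lemma gives
\begin{equation}\label{cyl}
e^\lambda+|\nabla\lambda|\le C,\qquad|\nabla\vn|+e^\lambda|\nabla H|\le\eps .
\end{equation}
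No constant below depends on $\eps$. Put
\[
w=|\nabla\vn|^2+|\nabla\vP|^2=(4H^2-2K+2)e^{2\lambda},\qquad E(t)=\oint w .
\]
Then $E\le C$ by \eqref{cyl}, and $\int E\dif t\le2\Lambda$ by \eqref{bounded}.

\subsubsection*{Part 1. The identity}

Fix an angle $\theta_0$. The tangent plane at $(t,\theta_0)$ passes through $\vec a(t)=\vP(t,\theta_0)$ and has normal $\vec\nu(t)=\vn(t,\theta_0)$. Note that
\begin{equation}\label{orth}
\langle\vec a\,',\vec\nu\rangle=0,\qquad\langle\vec\nu\,',\vec\nu\rangle=0 .
\end{equation}
Define
\[
\vec\Psi=\vP-\vec a(t),\qquad\vec F=H_t\vec\Psi-H\vP_t,\qquad
\vec J(t)=\oint\big(\vP\times\vP_\theta-\vn\times\vn_\theta-2\vec F\,\big).
\]
Integration by parts in $\theta$ shows that $\frac{d}{dt}\oint\vec u\times\vec u_\theta=2\oint\vec u_t\times\vec u_\theta$ for every map $\vec u$, and that $\oint(H_{\theta\theta}\vec\Psi-H\vP_{\theta\theta})=0$. As $\vec F_t=H_{tt}\vec\Psi-H\vP_{tt}-H_t\vec a\,'$, the second identity yields
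\[
\frac{d}{dt}\oint\vec F=\oint\big(\Delta H\,\vec\Psi-H\Delta\vP-H_t\,\vec a\,'\big).
\]
Together with the three formulas in \eqref{basic}, this gives
\[
\vec J\,'=\oint\big(w\,\vn-2\Delta H\,\vec\Psi+2H_t\,\vec a\,'\big).
\]
The last term is orthogonal to $\vec\nu$ by \eqref{orth}. Therefore
\begin{equation}\label{key}
\boxed{\ \frac{d}{dt}\langle\vec J,\vec\nu\rangle=\oint w\,\langle\vn,\vec\nu\rangle-2\oint\Delta H\,\langle\vec\Psi,\vec\nu\rangle+\langle\vec J,\vec\nu\,'\rangle .\ }
\end{equation}

\subsubsection*{Part 2. The error terms}

Let $\sigma(t)=\max_\theta|\vn(t,\theta)-\vec\nu(t)|$. Since $\sigma\le\oint|\vn_\theta|$, we have
\begin{equation}\label{sigma}
\sigma\le C\min\{\eps,\sqrt E\}.
\end{equation}
By \eqref{cyl}, the values of $e^\lambda$ on any one circle are comparable. Moreover $\langle\nabla\vP,\vec\nu\rangle=\langle\nabla\vP,\vec\nu-\vn\rangle$. Integrating along the circle from $\theta_0$, we get
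\begin{equation}\label{Psi}
|\vec\Psi|\le Ce^\lambda,\qquad|\langle\vec\Psi,\vec\nu\rangle|+|\langle\vP_t,\vec\nu\rangle|\le C\sigma e^\lambda .
\end{equation}
Since $e^\lambda|H|\le|\nabla\vn|$, it follows from \eqref{cyl} and \eqref{Psi} that
\begin{equation}\label{F}
|\vec F|\le C\eps,\qquad|\langle\vec F,\vec\nu\rangle|\le C\sigma .
\end{equation}
Also, for every map $\vec u$,
\[
\Big|\oint\vec u\times\vec u_\theta\Big|=\Big|\oint\big(\vec u-\vec u(t,\theta_0)\big)\times\vec u_\theta\Big|\le2\pi\oint|\vec u_\theta|^2 .
\]
So the first two terms of $\vec J$ are bounded by $CE$. With \eqref{sigma}, \eqref{F} and $E\le C$, we obtain
\begin{equation}\label{boundary}
|\langle\vec J,\vec\nu\rangle|\le C\sqrt E .
\end{equation}

We now estimate the three terms on the right of \eqref{key}. By \eqref{sigma}, the first is at least $(1-C\eps)E$. For the second, \eqref{ELflat}, \eqref{gauss} and \eqref{cyl} give
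\[
e^\lambda|\Delta H|\le C\big(|\nabla\vn|^3+e^{2\lambda}|\nabla\vn|+e^{3\lambda}+e^\lambda|\nabla\vn|^2\big)\le Cw .
\]
By \eqref{Psi} and \eqref{sigma}, the second term is thus at most $C\eps E$ in absolute value.

For the third term, apply Lemma \ref{lem:torque} on the circle at height $t$ with the constant vector $\vec a=\vec a(t)$. Since $|\vec\Psi|\le Ce^\lambda$, the integrand on the right of \eqref{torque} is bounded by
\[
C\big(|\nabla\vn|^2+e^\lambda|\nabla\vn|+e^{2\lambda}+e^{3\lambda}\big)\le Cw .
\]
Hence $|\oint\vec F\times\vn|\le CE$, and so
\[
|\vec J\times\vec\nu|\le CE+2\Big|\oint\vec F\times\vn\Big|+2\sigma\oint|\vec F|\le CE+C\eps\sqrt E .
\]
The vector $\vec\nu\,'$ is orthogonal to $\vec\nu$ and has length at most $\eps$. Therefore
\[
|\langle\vec J,\vec\nu\,'\rangle|\le|\vec J\times\vec\nu|\,|\vec\nu\,'|\le C\eps\big(E+|\vec\nu\,'|^2\big).
\]
Altogether,
\begin{equation}\label{ineq}
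E\le\frac{d}{dt}\langle\vec J,\vec\nu\rangle+C\eps\big(E+|\vec\nu\,'|^2\big).
\end{equation}

\subsubsection*{Part 3. Conclusion}

Let $T=|\log\delta|$. We may assume that $\log\rho+T<\log R-T$, since otherwise the annulus is empty. Choose $t_1\in[\log\rho,\log\rho+T]$ and $t_2\in[\log R-T,\log R]$ with $E(t_1),E(t_2)\le2\Lambda/T$. Then choose $\theta_0$, by Fubini's theorem, so that $\int_{t_1}^{t_2}|\vec\nu\,'|^2\dif t\le\int_{t_1}^{t_2}E\dif t$. Integrating \eqref{ineq} and using \eqref{boundary}, we find
\[
\int_{t_1}^{t_2}E\dif t\le\frac{C}{\sqrt T}+C\eps\int_{t_1}^{t_2}E\dif t .
\]
Fix $\eps$ so that $C\eps\le\frac12$, and absorb the last term. By conformal invariance of the Dirichlet integral, this proves the theorem.\qed

\section{The bubble-neck decomposition}\label{sec:bubbles}

Fix $\Lambda$, and let $\eta$ be as in Theorem \ref{thm:neck}. By its construction, $\eta$ is also admissible in Corollary \ref{cor:conv}. We keep track of concentration by adding marked points, a device borrowed from the compactness theory of pseudoholomorphic curves (see for instance \cite{Hummel}).

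Let $\vP$ be $\Lambda$-bounded on $D$. Call a disc $B_r(x)\subset D$ \emph{heavy} if $\E(\vP;B_r(x))\ge\eta$. A finite set $P\subset\C$ \emph{marks} $\vP$ if $B_{3r}(x)$ contains at least two points of $P$ whenever $B_r(x)$ is heavy.

\begin{lemma}\label{lem:mark}
Every $\Lambda$-bounded immersion on $D$ is marked by at most $2\Lambda/\eta$ points of $D$.
\end{lemma}

\begin{proof}
Choose heavy discs $D_1,D_2,\dots$ in turn, each of least radius among those disjoint from its predecessors. The minima exist by compactness, and the process stops after at most $\Lambda/\eta$ steps. Put two points of each $D_j$ into $P$. Any heavy disc $B_r(x)$ meets some $D_j$. The first one that it meets has radius at most $r$, and hence lies in $B_{3r}(x)$.
\end{proof}

Now let $\vP_k$ be $\Lambda$-bounded on $D$ and marked by $P_k=\{p^1_k,\dots,p^N_k\}$, where each sequence $(p^j_k)_k$ converges. The following observation is immediate, because $B_r(x)\subset B_\tau(b)$ implies $B_{3r}(x)\subset B_{3\tau}(b)$.
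\begin{itemize}
\item[$(*)$] For $b\in D$, small $\tau>0$ and large $k$, the restriction of $\vP_k$ to $B_\tau(b)$ is marked by those $p^j_k$ that tend to $b$. If there are fewer than two of them, then $\E(\vP_k;B_\tau(b))<\eta$.
\end{itemize}
A \emph{bubble at $b$} is a limit given by Corollary \ref{cor:conv} for the maps $\vP_k(x_k+\rho_k\,\cdot)$ on the complement of a finite subset of $\C$, where $x_k\to b$ and $\rho_k\to0$. Flat bubbles are allowed and contribute no energy.

\begin{prop}\label{prop:tree}
In this situation, let $b\in D$. Along a subsequence, there are finitely many bubbles $\vec\zeta^{\,1},\dots,\vec\zeta^{\,Q}$ at $b$ such that, for $\G=\W$ and for $\G=\E$,
\begin{equation}\label{tree}
\lim_{\delta\to0}\ \limsup_{k\to\infty}\Big|\G(\vP_k;B_\delta(b))-\sum_{j=1}^Q\G(\vec\zeta^{\,j})\Big|=0 .
\end{equation}
\end{prop}

\begin{proof}
By $(*)$ and a change of variable, we may assume that $D=B_1$, that $b=0$, and that all $N$ marked points tend to $0$. We use induction on $N$. If $N\le1$, then Lemma \ref{lem:eps} bounds $|\nabla\vn_k|$ near $0$, and \eqref{tree} holds with $Q=0$.

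Let $N\ge2$. Choose $x_k\in P_k$ and put $\rho_k=\diam P_k$, so that $0<\rho_k\to0$. If $2\rho_k\le|x-x_k|\le\frac14$ and $r=|x-x_k|/8$, then $B_{3r}(x)$ contains no marked point, so $B_r(x)$ is not heavy. Theorem \ref{thm:neck}, applied on $B_{1/2}(x_k)$, gives
\begin{equation}\label{noneck}
\lim_{\delta\to0}\ \limsup_{k\to\infty}\G\big(\vP_k;B_\delta(x_k)\setminus B_{\rho_k/\delta}(x_k)\big)=0 .
\end{equation}

On any fixed disc and for large $k$, the map $\vP^*_k=\vP_k(x_k+\rho_k\,\cdot)$ is $\Lambda$-bounded and is marked by $(P_k-x_k)/\rho_k$. This set contains $0$ and has diameter $1$. Along a subsequence its points converge, and the set $Z$ of their limits has at least two elements. By $(*)$ and Corollary \ref{cor:conv}, we obtain a bubble $\vec\zeta$ on $\C\setminus Z$. Smooth convergence and scale invariance of $\G$ give
\begin{equation}\label{body}
\lim_{\delta\to0}\ \lim_{k\to\infty}\G\Big(\vP^*_k;B_{1/\delta}\setminus\bigcup_{z\in Z}B_\delta(z)\Big)=\G(\vec\zeta\,).
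\end{equation}
Fewer than $N$ marked points tend to any one $z\in Z$. By induction, \eqref{tree} holds for $\vP^*_k$ at each $z\in Z$, and the bubbles found there are also bubbles of $\vP_k$ at $0$. Adding these identities to \eqref{noneck} and \eqref{body} gives \eqref{tree} with $B_\delta(x_k)$ in place of $B_\delta$. This suffices, since $B_{\delta/2}(x_k)\subset B_\delta\subset B_{2\delta}(x_k)$ for large $k$.
\end{proof}

\section{Proof of main results}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:limits}]
We pass to subsequences without further mention.

\emph{Part 1. Uniform bounds.}
Take $f_k$ and $h_k$ from \ref{F:moduli}, and write the metric of $\vec\xi_k=\vP_k\circ f_k$ as $e^{2u_k}h_k$. By Gauss--Bonnet, $\E(\vec\xi_k)$ is bounded. Hence
\[
-\Delta_{h_k}u_k=K_ke^{2u_k}-2\pi\chi(\Sigma)
\]
is bounded in $L^1$, and \ref{F:green} gives $\int_{B_r(x)}|du_k|\le Cr$ on all geodesic balls. Cover $\Sigma$ by the interiors of finitely many converging charts. In each of them, the conformal factor of $\vec\xi_k\circ\phi_k$ differs from $u_k\circ\phi_k$ by a function that is bounded in $C^1$. So all the maps $\vec\xi_k\circ\phi_k$ are $\Lambda$-bounded on $B_1$, with a single $\Lambda$. We may also assume that $\W(\vec\xi_k)\le\Lambda$.

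\emph{Part 2. The energy identity.}
In each chart, mark $\vec\xi_k\circ\phi_k$ by Lemma \ref{lem:mark}. We may assume that the number of marked points is constant and that they converge. Let $a_1,\dots,a_n\in\Sigma$ be the images of their limits. By $(*)$, Corollary \ref{cor:conv} applies on $\Sigma\setminus\{a_1,\dots,a_n\}$ and yields $\Xi_k$ and $\vec\zeta_\infty$.

For each $i$, apply Proposition \ref{prop:tree} in one chart containing $a_i$ to obtain the bubbles $\vec\zeta^{\,i,j}$. (Transition maps between converging charts are holomorphic and converge, so another chart would only change the bubbles by a linear reparametrization.) Split $\Sigma$ into coordinate discs of radius $\delta$ around the $a_i$ and their complement. Use \eqref{tree} on the discs and smooth convergence on the complement. Letting $k\to\infty$ and then $\delta\to0$ proves \eqref{identity}, for $\W$ and for $\E$.

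\emph{Part 3. The punctures.}
We follow an argument from \cite{KS12} and \cite[Section 4]{KL}. Let $\vec\zeta$ be one of the limits. Up to reparametrization, it is a local smooth limit of the closed surfaces $\vec\psi_k=(\vec\xi_k-\vec c_k)/s_k$, where $s_k\to s\ge0$ and $\W(\vec\psi_k)\le\Lambda$.

Suppose that $\vec\psi_k(\Sigma)$ meets every unit ball centered in $B_R\subset\R^3$, where $R\ge1$. Then $B_{R+2}$ contains at least $cR^3$ disjoint unit balls centered on the surface, and \ref{F:simon} gives $cR^3\le C\Lambda R^2$. This fails for some $R=R(\Lambda)$. Along a subsequence, therefore, a fixed point $q$ has distance at least $\frac12$ from every $\vec\psi_k(\Sigma)$.

Let $I$ be the inversion in the unit sphere about $q$. The surfaces $I\circ\vec\psi_k$ have diameter at most $4$. By \ref{F:moebius} and \ref{F:simon}, their energies and areas are bounded. So $I\circ\vec\zeta$ has finite $\A$ and $\E$, and \ref{F:branch} applies to it at every puncture. In particular, $I\circ\vec\zeta$ has no ends. The punctures that it sends to $q$ are ends of $\vec\zeta$. Near every other puncture $\vec\zeta$ has finite area, so \ref{F:branch} applies to $\vec\zeta$ itself.

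If $s>0$, then the $\vec\psi_k$ have bounded area, and hence bounded diameter by \ref{F:simon}. In that case $\vec\zeta$ has no end. So if $\vec\zeta$ has an end, then $s=0$, and its coefficients vanish by Corollary \ref{cor:conv}. Then $\vec\zeta$ is a Willmore immersion, and so is $I\circ\vec\zeta$ by \ref{F:moebius}. This completes the proof of Theorem \ref{thm:main}.

\emph{Part 4. Smooth convergence.}
Clearly (i) implies (iii). Assume (iii), and let $I$ be the inversion of Part 3 for $\vec\zeta_\infty$. If $\vec\zeta_\infty$ had an end, then \ref{F:branch} and lower semicontinuity would give
\[
\W(\vec\zeta_\infty)+4\pi\le\W(I\circ\vec\zeta_\infty)\le\lim_{k\to\infty}\W(\vec\xi_k),
\]
contrary to (iii). So all punctures of $\vec\zeta_\infty$ are points of multiplicity one. By \ref{F:branch}, the Gauss--Bonnet formula then holds for $\vec\zeta_\infty$. Thus $\E(\vec\zeta_\infty)=4\W(\vec\zeta_\infty)-4\pi\chi(\Sigma)$, and (ii) follows.

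Finally, (ii) implies that small discs around the $a_i$ have $\E\le\eta$ for large $k$. Corollary \ref{cor:conv} then applies on all of $\Sigma$, with the same $\vec c_k$ and $s_k$, and gives (i).
\end{proof}

\appendix
\section{Derivation of the conservation law}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:torque}]
In conformal coordinates $(x_1,x_2)$, put
\[
\vec V_i=\partial_iH\,\vn-(H+\tfrac\gamma2)\partial_i\vn-(H^2+\gamma H+\alpha)\partial_i\vP .
\]
The tangential terms in the divergence of $\vec V$ cancel by \eqref{codazzi}. Using \eqref{basic}, \eqref{gauss} and \eqref{ELflat}, we get
\[
\partial_1\vec V_1+\partial_2\vec V_2
=\Big(\Delta H+(H+\tfrac\gamma2)|\nabla\vn|^2-2He^{2\lambda}(H^2+\gamma H+\alpha)\Big)\vn
=\beta\,\partial_1\vP\times\partial_2\vP .
\]
With $\vec\Psi=\vP-\vec a$ for the constant vector $\vec a$, it follows that
\[
\vec\Psi\times(\partial_1\vec V_1+\partial_2\vec V_2)
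=\tfrac\beta2\big(\partial_2|\vec\Psi|^2\,\partial_1\vP-\partial_1|\vec\Psi|^2\,\partial_2\vP\big).
\]
Symmetry of the second fundamental form gives $\sum_i\partial_i\vP\times\partial_i\vn=0$. Since $\partial_1\vP\times\vn=-\partial_2\vP$ and $\partial_2\vP\times\vn=\partial_1\vP$, we obtain
\[
\partial_1\vP\times\vec V_1+\partial_2\vP\times\vec V_2=\partial_2H\,\partial_1\vP-\partial_1H\,\partial_2\vP .
\]
The sum of the last two displays says that the $\R^3$-valued one-form
\[
\vec\Psi\times\big(\vec V_1\,dx_2-\vec V_2\,dx_1\big)+\big(H+\tfrac\beta2|\vec\Psi|^2\big)\,d\vP
\]
is closed. This form does not depend on the choice of positively oriented conformal coordinates, and it is smooth on the whole disc. Its integral over each circle therefore vanishes. Writing that integral in the coordinates $(t,\theta)$ and using $\vP_\theta=-\vP_t\times\vn$ gives \eqref{torque}.
\end{proof}

\begin{thebibliography}{99}
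\small
\bibitem{Aubin} T. Aubin, \emph{Some Nonlinear Problems in Riemannian Geometry}, Springer, 1998.
\bibitem{Bernard} Y. Bernard, Noether's theorem and the Willmore functional, \emph{Adv. Calc. Var.} 9 (2016), 217--234.
\bibitem{BR} Y. Bernard and T. Rivi\`ere, Energy quantization for Willmore surfaces and applications, \emph{Ann. of Math.} 180 (2014), 87--136.
\bibitem{CG} R. Capovilla and J. Guven, Stresses in lipid membranes, \emph{J. Phys. A} 35 (2002), 6233--6247.
\bibitem{Guven} J. Guven, Laplace pressure as a surface stress in fluid vesicles, arXiv:cond-mat/0602289 (2006).
\bibitem{Helfrich} W. Helfrich, Elastic properties of lipid bilayers: theory and possible experiments, \emph{Z. Naturforsch. C} 28 (1973), 693--703.
\bibitem{Hummel} C. Hummel, \emph{Gromov's Compactness Theorem for Pseudo-holomorphic Curves}, Birkh\"auser, 1997.
\bibitem{KL} E. Kuwert and Y. Li, $W^{2,2}$-conformal immersions of a closed Riemann surface into $\R^n$, \emph{Comm. Anal. Geom.} 20 (2012), 313--340; arXiv:1007.3967.
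\bibitem{KS01} E. Kuwert and R. Sch\"atzle, The Willmore flow with small initial energy, \emph{J. Differential Geom.} 57 (2001), 409--441.
\bibitem{KS12} E. Kuwert and R. Sch\"atzle, Closed surfaces with bounds on their Willmore energy, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 11 (2012), 605--634.
\bibitem{LR} P. Laurain and T. Rivi\`ere, Energy quantization of Willmore surfaces at the boundary of the moduli space, \emph{Duke Math. J.} 167 (2018), 2073--2124.
\bibitem{LQ} Y. Li and W. Qi, Three-circle inequalities for almost harmonic functions on cylinders, arXiv:2610.23648 (2026).
\bibitem{LY} Y. Li and H. Yin, 3-circle theorem for Willmore surface I, arXiv:2406.02828 (2024).
\bibitem{Marque} N. Marque, Minimal bubbling for Willmore surfaces, \emph{Int. Math. Res. Not.} (2021).
\bibitem{Parker} T. H. Parker, Bubble tree convergence for harmonic maps, \emph{J. Differential Geom.} 44 (1996), 595--633.
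\bibitem{Riviere} T. Rivi\`ere, Analysis aspects of Willmore surfaces, \emph{Invent. Math.} 174 (2008), 1--45.
\bibitem{SU} J. Sacks and K. Uhlenbeck, The existence of minimal immersions of 2-spheres, \emph{Ann. of Math.} 113 (1981), 1--24.
\bibitem{SW} C. Scharrer and A. West, Energy quantization for constrained Willmore surfaces, arXiv:2505.19898 (2025).
\bibitem{Schoen} R. Schoen, Analytic aspects of the harmonic map problem, in \emph{Seminar on Nonlinear Partial Differential Equations}, MSRI Publ. 2, Springer, 1984, 321--358.
\bibitem{Simon} L. Simon, Existence of surfaces minimizing the Willmore functional, \emph{Comm. Anal. Geom.} 1 (1993), 281--326.
\end{thebibliography}

\end{document}
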